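\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\sumi}{\sum_{i=1}^N}
\newcommand{\trp}{\hat\tau_{\mathrm{rp}}}
\newcommand{\tcp}{\hat\tau_{\mathrm{cp}}}
\newcommand{\tor}{\hat\tau_{\mathrm{oracle}}}
\newcommand{\Zo}{Z^{\circ}}

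\begin{document}

\title{Unbiased machine-learning-assisted covariate adjustment under unknown interference via randomized propensity scores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cross-fitting removes the bias of covariate adjustment by keeping a unit's treatment out of the data used to predict its outcome. Under interference, this requires knowing who affects whom. We remove that requirement. We draw the propensity scores of a Bernoulli experiment from a Gaussian process on the covariates, hide them from the learner, and use their posterior score as a control variate. The resulting estimator of the direct effect is exactly unbiased for every pattern of interference and every learner, without sample splitting. A finite-sample bound on its distance from the oracle-adjusted estimator also holds under arbitrary interference. When the total influence on and of each unit is bounded, we obtain asymptotic normality with the oracle variance, and confidence intervals. The design deliberately increases covariate imbalance, and two lower bounds show that this is necessary. Under any design, unbiasedness against a single unknown spillover forces the variance to be at least a quadratic form in the inverse covariance matrix of the assignments. This determines exactly which function classes admit unbiased and efficient adjustment. If bias is allowed and the number of strata grows faster than the square root of the sample size, spillovers on a vanishing fraction of the units still make the minimax excess risk equal to $4/\lambda$, where $\lambda\ge1$ is the imbalance allowed relative to Bernoulli randomization.
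\end{abstract}

\section{Introduction}

Covariate adjustment is the standard way to sharpen the analysis of a randomized experiment \citep{lin2013}. Flexible prediction methods offer the largest gains, but fitting and evaluating them on the same data creates bias. Cross-fitting removes this bias for independent samples \citep{chernozhukov2018}. In the design-based framework, exact unbiasedness can be obtained by leaving out one unit \citep{wu2018}, by decorrelation \citep{su2023}, or by the conditional cross-fitting of \citet{lu2025}, which covers Bernoulli, completely randomized and stratified experiments.

These methods assume that no unit's treatment affects another unit's outcome. Otherwise, the treatment of an evaluation unit enters the training outcomes, and the bias returns. \citet{lu2025} left the extension to interference as an open problem. \citet{yu2026} solved it for a known network with vanishing density, by deleting the neighbors of the evaluation units from the training set. In many experiments, however, the network is unobserved or incompletely observed. In a market, every unit may affect every other, so that nothing remains after the deletion. The unadjusted Horvitz--Thompson estimator of the direct effect is unbiased in a Bernoulli experiment whatever the interference may be \citep{savje2021}. We ask whether this property can be kept while gaining the precision of covariate adjustment.

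We show that it cannot be kept under the usual designs, and that it can after a small change of the design. The paper makes three contributions.

First, we introduce an experiment with randomized propensity scores, together with a closed-form adjusted estimator. The estimator is exactly unbiased under arbitrary interference for any learner trained on the full data (Theorem~\ref{thm:unbiased}). Its distance from the oracle-adjusted estimator obeys a finite-sample bound in which the interference structure does not appear (Theorem~\ref{thm:oracle}). Averaging out the propensity scores gives one weighting estimator whose risk is no larger than that obtained with any learner (Theorem~\ref{thm:rb}).

Second, we prove asymptotic normality around the realized direct effect, with the variance of the oracle-adjusted estimator in an ordinary Bernoulli experiment (Theorem~\ref{thm:clt}). The network may be complete. The theory covers $o(N)$ covariates in an experiment of size $N$ and, for covariates of fixed dimension, any stable learner with a continuous limit. The confidence interval needs no network. It needs only a scalar bound on reciprocal influence, and this bound is zero in several important cases (Theorem~\ref{thm:ci}).

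Third, we prove matching lower bounds over all designs and all estimators. They reverse a familiar principle: under unknown interference, unbiased adjustment for a covariate requires the design to \emph{imbalance} that covariate (Theorem~\ref{thm:lower}). It follows that our strategies form an approximately complete class, and that a function class admits unbiased oracle-efficient adjustment if and only if it is close to a subspace of dimension $o(N)$ (Corollaries~\ref{cor:complete} and~\ref{cor:width}). The need for imbalance persists when bias is allowed. For stratum indicators, we locate the threshold at which it arises and compute the exact minimax constant (Theorem~\ref{thm:minimax}).

Section~\ref{sec:framework} sets up the framework. Section~\ref{sec:method} gives the method and its finite-sample properties. Sections~\ref{sec:asymptotic} and~\ref{sec:ci} treat asymptotic normality and confidence intervals. Section~\ref{sec:optimal} contains the lower bounds, and Section~\ref{sec:conclusion} concludes. All proofs are in the Supplementary Material.

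\vspace{4mm}
\noindent\textbf{Related literature}: Most adjustment methods under interference take the network as an input, either to form the folds \citep{emmenegger2025,yu2026} or to define exposures and covariance estimators \citep{gao2025}. \citet{yuan2026} avoid specifying the interference structure by using rerandomization. They obtain asymptotic unbiasedness and a variance reduction for a fixed number of covariates. This is compatible with our lower bounds, which concern exact unbiasedness or many covariates. \citet{savje2021} introduced the estimands that we use, and showed that paired designs can fail under interference. \citet{basse2018} and \citet{sengupta2025} studied the restrictions that arbitrary interference places on unbiased estimators. Theorem~\ref{thm:lower} needs only one interfering pair, and it gives a variance bound for every design.

Our construction draws on three earlier ideas. Random treatment probabilities are used in two-stage and saturation designs, where their purpose is to identify spillover effects in known groups \citep{hudgens2008,baird2018}. Posterior scores are used as control variates in Monte Carlo integration \citep{assaraf1999,mira2013}. Weighting by an estimated propensity score is known to act as covariate adjustment \citep{hirano2003}, and Theorem~\ref{thm:rb} is an exactly unbiased counterpart of that fact. Dependent assignments of Ising type have been studied under interference by \citet{cattaneo2025}, who treat them as a feature of the data. Latent Gaussian vectors have been used to balance covariates by \citet{guo2025}. Finally, the ridge loss in our bounds also governs the Gram--Schmidt walk design without interference \citep{harshaw2024,cytrynbaum2026}. That design reaches it by suppressing imbalance, and ours reaches it by adding imbalance.

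\vspace{4mm}
\noindent\textbf{Notation}: For $a\in\mathbb R^N$, let $\|a\|$ be the Euclidean norm and $\|a\|_N^2=N^{-1}\|a\|^2$. We write $a\circ b$ for the entrywise product, $I$ for the identity matrix, $1(\cdot)$ for an indicator, $\preceq$ for the positive semidefinite order, and $\rightsquigarrow$ for weak convergence. For a function $F$ on $\{-1,1\}^N$, let $\partial_jF(z)=\{F(z_j=1,z_{-j})-F(z_j=-1,z_{-j})\}/2$.

\section{Design-based framework under unknown interference}
\label{sec:framework}

There are $N$ units with fixed covariates $x_1,\ldots,x_N$. We code treatment as $Z_i=1$ and control as $Z_i=-1$. A \emph{population} is a collection of fixed functions $Y_i:\{-1,1\}^N\to\mathbb R$, $i=1,\ldots,N$. We observe $Z$ and $Y=Y(Z)$. Write
\[
Y_i(z)=\mu_i(z)+z_i\delta_i(z),
\]
where $\mu_i$ and $\delta_i=\partial_iY_i$ do not depend on $z_i$. The population has \emph{no interference} if each $Y_i$ depends on $z_i$ alone, in which case $\mu$ and $\delta$ are constant vectors. The realized direct effect and its mean under the design are
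\[
\tau(Z)=\frac1N\sumi\{Y_i(1,Z_{-i})-Y_i(-1,Z_{-i})\}=\frac2N\sumi\delta_i(Z),\qquad \bar\tau=\E\,\tau(Z).
\]
These are the assignment-conditional and the expected average treatment effects of \citet{savje2021}. Without interference, both equal the average treatment effect. More generally, they coincide and do not depend on the design whenever spillovers act only on the levels $\mu_i$. We measure the risk of an estimator $T$ by
\[
R(T)=N\,\E\{T-\tau(Z)\}^2 .
\]

Our benchmark is the oracle-adjusted estimator in a Bernoulli experiment. Let $\Zo$ be uniform on $\{-1,1\}^N$, and let $\bar y=\E\,Y(\Zo)$. For a fixed vector $f\in\mathbb R^N$ of predictions, the estimator $(2/N)\sum_i\Zo_i\{Y_i(\Zo)-f_i\}$ has risk
\begin{align}
\sigma^2(f)&=\frac4N\sumi\E\{\mu_i(\Zo)-f_i\}^2+\frac4N\sum_{i\ne j}\E\{\partial_j\mu_i(\Zo)\,\partial_i\mu_j(\Zo)\}\nonumber\\
&=4\|\bar y-f\|_N^2+\sigma^2(\bar y).\label{eq:sigma}
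\end{align}
Thus the best $f$ in a function class is the least squares approximation to $\bar y$. The usual augmented estimator, with one prediction function for each arm, is the case in which $f$ is the average of the two predictions.

The next example shows what happens to cross-fitting when each unit has one unrecorded neighbor.

\begin{example}
\label{ex:bias}
Consider a Bernoulli experiment with strata of even size $k$. Let $Y_i(z)=z_{\pi(i)}$, where $\pi$ permutes each stratum without fixed points. The direct effect is zero. Split each stratum at random into two halves, and let $\hat f_i$ be the mean outcome in the half that does not contain $i$. Then $\E(Z_i\hat f_i)=1/(k-1)$, so $(2/N)\sum_iZ_i(Y_i-\hat f_i)$ has bias $-2/(k-1)$. The bias dominates the oracle standard error once the number of strata grows faster than $N^{1/2}$.
\end{example}

\section{Unbiased estimator via randomized propensity scores}
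\label{sec:method}

\subsection{Design and estimator}

The method is given in Algorithm~\ref{alg}. Its input is a positive semidefinite $N\times N$ matrix $K$ computed from the covariates, such as a rescaled Gram matrix. Throughout, $\kappa=\max_iK_{ii}\le1/2$. Every unit is treated with marginal probability $1/2$. When $\kappa$ is small, its propensity score is a small perturbation of $1/2$. Units with similar covariates receive similar perturbations.

\begin{algorithm}[h]
\caption{Adjustment with randomized propensity scores}
\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} Covariates, a matrix $K$, and a learner.
\State Draw $\eta\sim\mathcal N(0,K)$ and set $m_i=\tanh\eta_i$.
\State Assign treatments independently given $\eta$, with $\pr(Z_i=1\mid\eta)=(1+m_i)/2$. Observe $Y$.
\State Train the learner on all the data $\{(x_i,Z_i,Y_i)\}_{i=1}^N$ to obtain predictions $\hat f\in\mathbb R^N$.
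\State Compute
\[
h_i=\frac{Z_i}{1+Z_im_i}\quad(i=1,\ldots,N),\qquad \xi=(I+K)^{-1}\{K(Z-m)-\eta\}.
\]
\State \textbf{Return:} $\trp=(2/N)\,(h^\top Y-\xi^\top\hat f)$.
\end{algorithmic}
\end{algorithm}

The term $(2/N)h^\top Y$ is the Horvitz--Thompson estimator for the propensity scores that were drawn. Plug-in adjustment would subtract $(2/N)h^\top\hat f$. Algorithm~\ref{alg} replaces $h$ by $\xi$ in that term. The only requirement on the learner is that it does not see $\eta$.

\begin{assumption}[Blinding]
\label{a:blind}
The vector $\hat f$ is a square-integrable function of the covariates, $Z$, $Y$, and a random seed that is independent of $(\eta,Z)$.
\end{assumption}

\begin{proposition}
\label{prop:key}
We have
\[
\E(\xi\mid Z)=0,\qquad \E(\xi\xi^\top\mid Z)\preceq I,\qquad \E\{(h-\xi)(h-\xi)^\top\}\preceq(I+K)^{-1}+2\kappa I .
\]
\end{proposition}

The vector $\xi$ is a linear transformation of the score of the posterior distribution of $\eta$ given $Z$. The first two statements hold conditionally on the entire assignment vector. They are therefore unaffected by how the outcomes depend on $Z$, and by how the learner uses the outcomes. The third statement says that $\xi$ is nevertheless close to $h$ in the directions where $K$ is large.

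\begin{theorem}
\label{thm:unbiased}
Under Assumption~\ref{a:blind}, $\E(\trp)=\bar\tau$ for every population.
\end{theorem}

\subsection{Comparison with the oracle}

For a fixed $f\in\mathbb R^N$, define the oracle-adjusted estimator and the ridge loss by
\[
\tor(f)=\frac2Nh^\top(Y-f),\qquad L_K(f)=\frac1Nf^\top(I+K)^{-1}f .
\]
If $K=\Phi\Phi^\top$, then $NL_K(f)=\min_b(\|f-\Phi b\|^2+\|b\|^2)$.

\begin{theorem}
\label{thm:oracle}
Under Assumption~\ref{a:blind}, for every population and every $f\in\mathbb R^N$,
\[
\big[N\,\E\{\trp-\tor(f)\}^2\big]^{1/2}\le2\big(\E\|\hat f-f\|_N^2\big)^{1/2}+2\big\{L_K(f)+2\kappa\|f\|_N^2\big\}^{1/2}.
\]
\end{theorem}

The first term is the in-sample stability error of the learner. It need only tend to zero, at any rate. The second term depends on the design and on $f$, and Section~\ref{sec:choice} shows how to make it vanish. Theorem~\ref{thm:oracle} thus gives the oracle equivalence that \citet{lu2025} obtain by cross-fitting, with no folds and with no condition on the interference.

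\subsection{An estimator that dominates every learner}

Let $\pr(Z_i\mid Z_{-i})$ be the conditional probability of the observed treatment of unit $i$ given all other treatments, with $\eta$ integrated out. Define
\[
\tcp=\frac1N\sumi\frac{Z_iY_i}{\pr(Z_i\mid Z_{-i})}.
\]

\begin{theorem}
\label{thm:rb}
(i) For every population and every $\hat f$ satisfying Assumption~\ref{a:blind}, we have $\E(\trp\mid Z)=\tcp$. Hence $\E(\tcp)=\bar\tau$ and $R(\tcp)\le R(\trp)$.

(ii) For every population without interference,
\[
R(\tcp)\le4L_K(\mu)+8\kappa\big(\|\mu\|_N^2+\|\delta\|_N^2\big).
\]
\end{theorem}

Part (i) includes fixed vectors $\hat f$ chosen with knowledge of the population, so $\tcp$ needs no stability condition. Its weights are the posterior means $\E(2h_i\mid Z)$ under a strongly log-concave density. The role of the learner in $\trp$ is to replace this integration by a closed form.

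For comparison with part (ii), the bound of \citet{harshaw2024} for the Gram--Schmidt walk design with robustness parameter $1/(1+\kappa)$ is $4(1+\kappa)L_K(\mu)$ in our notation. We match it up to $O(\kappa)$, with an estimator that remains unbiased if interference turns out to be present.

\section{Asymptotic property of $\trp$}
\label{sec:asymptotic}

\subsection{Asymptotic normality and efficiency}

Even the oracle estimator can be inconsistent under unrestricted interference, so a limit theorem needs a regularity condition. For $j\ne i$, let $B_{ij}=\max_z|\partial_jY_i(z)|$ be the influence of unit $j$ on unit $i$, and let $B_{ii}=0$.

\begin{assumption}[Bounded total influence]
\label{a:influence}
There is a constant $C_0$, not depending on $N$, such that $\max_z|Y_i(z)|\le C_0$ and $\sum_j(B_{ij}+B_{ji})\le C_0$ for all $i$.
\end{assumption}

Assumption~\ref{a:influence} allows arbitrary nonlinear spillovers on a network of bounded degree, spillovers that decay with distance, market effects with $B_{ij}$ of order $1/N$ for all pairs, and sums of these. The method uses neither $B$ nor $C_0$.

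\begin{assumption}[Stability]
\label{a:stability}
There are fixed vectors $f^\ast$ with $N^{-1}\sum_i(f_i^\ast)^4=O(1)$ such that $\|\hat f-f^\ast\|_N=\op(1)$.
\end{assumption}

\begin{assumption}[Design]
\label{a:design}
$\kappa\to0$ and $L_K(f^\ast)\to0$.
\end{assumption}

\begin{theorem}
\label{thm:clt}
(i) Under Assumptions~\ref{a:blind}--\ref{a:design}, if $\liminf\sigma(f^\ast)>0$, then
\[
N^{1/2}\{\trp-\tau(Z)\}/\sigma(f^\ast)\rightsquigarrow\mathcal N(0,1).
\]
(ii) Under Assumption~\ref{a:influence} alone, there is a constant $C$, depending only on $C_0$, such that
\[
R(\tcp)^{1/2}\le\inf_{f\in\mathbb R^N}\big\{\sigma(f)+2L_K(f)^{1/2}+C\kappa^{1/4}(1+\|f\|_N)\big\}.
\]
\end{theorem}

The quantity $\sigma^2(f^\ast)$ is the oracle risk in the ordinary Bernoulli experiment. Hence neither learning $f^\ast$ nor perturbing the design has a first-order cost. The prediction model may be misspecified. By \eqref{eq:sigma}, the efficiency gain over the unadjusted Bernoulli experiment is $4(\|\bar y\|_N^2-\|\bar y-f^\ast\|_N^2)$. Taking $f=0$ in part (ii) shows that $\tcp$ asymptotically does no harm whenever $\kappa\to0$.

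\begin{remark}
\label{rem:target}
Theorem~\ref{thm:clt} is centered at $\tau(Z)$. This equals $\bar\tau$ unless the treatments of others modify a unit's own effect. If they do, $\bar\tau$ depends on the design. Under Assumption~\ref{a:influence}, it differs from its Bernoulli value by $O(\kappa^{1/2})$; see Lemma~\ref{lem:coupling}. In that case, $\tau(Z)$ may also fluctuate more around $\bar\tau$ than it does in a Bernoulli experiment. Theorems~\ref{thm:unbiased} and~\ref{thm:oracle} hold regardless, but our claims about efficiency and coverage concern $\tau(Z)$.
\end{remark}

\subsection{Choice of the design and the learner}
\label{sec:choice}

The two parts of Assumption~\ref{a:design} are compatible because a matrix with a small diagonal can have many large eigenvalues.

\begin{proposition}
\label{prop:choice}
(i) Let $H$ be an orthogonal projection of rank $p\ge1$ and let $\gamma=p/N$. Set $D=\diag\{1(H_{ii}\le\gamma^{1/2})\}$ and $K=\gamma^{-1/4}DHD$. Then $\kappa\le\gamma^{1/4}$ and, for every $f$,
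\[
L_K(f)^{1/2}\le\|(I-H)f\|_N+2\gamma^{1/8}\Big(\frac1N\sumi f_i^4\Big)^{1/4}.
\]
(ii) Suppose that the covariates lie in a fixed compact subset of $\mathbb R^d$. Let $K_{ij}=\kappa\exp(-\|x_i-x_j\|^2)$ with $\kappa\to0$ and $N\kappa\to\infty$. Then Assumption~\ref{a:design} holds whenever $f_i^\ast=\varphi(x_i)$ for a fixed continuous function $\varphi$.

(iii) Let $\hat f=SY$ for a fixed matrix $S$ with $\|S\|_{\mathrm{op}}=O(1)$ and $\tr(S^\top S)=o(N)$. If Assumption~\ref{a:influence} holds and $\kappa\to0$, then $\|\hat f-S\bar y\|_N=\op(1)$.
\end{proposition}

Take $S=H$ to be the hat matrix of the covariates. Parts (i) and (iii) then show that Theorem~\ref{thm:clt} applies to least squares with $p=o(N)$ covariates. No leverage condition is needed beyond the fourth-moment bound on $f^\ast=H\bar y$. Part (ii) gives a single design that serves all stable learners with continuous limits, so the learner need not be chosen at the design stage.

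\section{Variance estimation and confidence interval}
\label{sec:ci}

Let $\hat g\in\mathbb R^N$ be a prediction of the half-effects $\delta_i$, so that $\hat f_i\pm\hat g_i$ predict the outcomes in the two arms. The choice $\hat g=0$ is allowed. Define
\[
\hat V=4\|Y-\hat f-Z\circ\hat g\|_N^2,\qquad\Gamma_N=\frac1N\sum_{i\ne j}B_{ij}B_{ji}.
\]

\begin{theorem}
\label{thm:ci}
Suppose that the conditions of Theorem~\ref{thm:clt}(i) hold, and that $\|\hat g-g^\ast\|_N=\op(1)$ for fixed vectors $g^\ast$ with $N^{-1}\sum_i(g^\ast_i)^4=O(1)$. Then
\[
\hat V=\frac4N\sumi\E\big[\{\mu_i(\Zo)-f_i^\ast\}^2+\{\delta_i(\Zo)-g_i^\ast\}^2\big]+\op(1).
\]
If $\Gamma\ge\limsup\Gamma_N$, then the interval $\trp\pm z_{1-\alpha/2}\{(\hat V+4\Gamma)/N\}^{1/2}$ covers $\tau(Z)$ with asymptotic probability at least $1-\alpha$, where $z_{1-\alpha/2}$ is the standard normal quantile.
\end{theorem}

Only reciprocal influence contributes to $\Gamma_N$. One may take $\Gamma=0$ if there is no interference, if influence runs in at most one direction within each pair, or if it is diffuse in the sense that $\max_{i,j}B_{ij}\to0$. Otherwise $\Gamma$ is a sensitivity parameter. No fixed enlargement of the variance could repair the cross-fitted interval in Example~\ref{ex:bias}, because the ratio of the bias to the standard error diverges there.

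\section{Optimality of deliberate imbalance}
\label{sec:optimal}

In this section, all outcomes lie in $[-1,1]$. A \emph{strategy} consists of a distribution for $(Z,W)$ and an estimator $T=T(Z,W,Y)$. Here $W$ is any auxiliary randomness, such as a sample split or the vector $\eta$. Both parts may depend on the covariates. The distribution of $(Z,W)$ does not depend on the potential outcomes, and $T$ may be nonlinear.

\subsection{Unbiased estimators}

Call a strategy \emph{robustly unbiased} if $T$ is integrable and $\E(T)=\bar\tau$ for every population in which $B_{ij}\ne0$ for at most one ordered pair $(i,j)$. This asks for protection against just one spillover, at an unknown location.

\begin{theorem}
\label{thm:lower}
For every robustly unbiased strategy, $\Sigma=\Cov(Z)$ is invertible. Moreover, there is a vector $f^0$, depending only on the strategy, such that for every population without interference,
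\[
R(T)\ge\frac4N\,b^\top\Sigma^{-1}b,\qquad b=\mu-\E(Z)\circ\delta-f^0 .
\]
\end{theorem}

When $\E(Z)=0$, the Horvitz--Thompson estimator has risk $(4/N)\mu^\top\Sigma\mu$ without interference. This is the reason for balancing covariates, that is, for making $\Sigma$ small in the directions that predict $\mu$. Robust unbiasedness replaces $\Sigma$ by $\Sigma^{-1}$.

For an unknown network, Theorem~\ref{thm:lower} gives a negative answer to the question of \citet{lu2025} under each of the designs that they study. Complete randomization, stratified randomization and matched pairs fix the number of treated units, so $\Sigma$ is singular and no robustly unbiased estimator exists. Under Bernoulli randomization, the lower bound is the risk of the Horvitz--Thompson estimator applied to $Y-f^0$. Every robustly unbiased estimator is therefore matched, at every population without interference, by an adjustment that is fixed before any outcome is seen.

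Theorems~\ref{thm:rb} and~\ref{thm:lower} together show that our family of strategies loses almost nothing against any competitor that nearly does no harm.

\begin{corollary}
\label{cor:complete}
Let $0\le\epsilon\le1/2$. Consider a robustly unbiased strategy with $\E(Z)=0$ such that $R(T)\le4(1+\epsilon)\|\mu\|_N^2$ whenever $Y(z)\equiv\mu$. Then $K=(1+\epsilon)\Sigma-I$ is positive semidefinite with $\kappa=\epsilon$. For this $K$ and every population without interference,
\[
R(\tcp)\le R(T)+8\epsilon\big(\|\mu\|_N^2+\|\delta\|_N^2\big).
\]
\end{corollary}

They also identify the function classes for which the oracle risk is attainable.

\begin{corollary}
\label{cor:width}
Let $\mathcal F_N\subset[-1,1]^N$ be nonempty classes of prediction vectors. The following are equivalent.

(a) There are robustly unbiased strategies such that $R(T)\le\inf_{f\in\mathcal F_N}\sigma^2(f)+o(1)$, uniformly over populations without interference.

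(b) There are orthogonal projections $H$ of rank $o(N)$ with $\sup_{f\in\mathcal F_N}\|(I-H)f\|_N\to0$.

(c) There are matrices $K$ such that, for each $C_0$, we have $R(\tcp)\le\inf_{f\in\mathcal F_N}\sigma^2(f)+o(1)$, uniformly over populations satisfying Assumption~\ref{a:influence}.
\end{corollary}

Thus protection against arbitrary interference is available for exactly the same classes as protection against a single spillover. In particular, a restriction like Assumption~\ref{a:design} cannot be removed by a better method. For example, (b) fails for $N$ orthogonal sign vectors, because the average of $\|Hf\|_N^2$ over them is $\operatorname{rank}(H)/N$. No robustly unbiased strategy can match an oracle that selects one of $N$ orthogonal covariates.

\subsection{Arbitrary estimators}

We now drop unbiasedness. Let the covariates be the indicators of $p$ strata of equal size $k=N/p$. Let $H$ be the projection that takes stratum means, so that the oracle risk is $\sigma^2(H\bar y)$. Let $S_s$ be the sum of the $Z_i$ in stratum $s$. The \emph{imbalance} of a design is $N^{-1}\sum_{s=1}^p\E(S_s^2)$. With equal treatment probabilities, it is $1$ for Bernoulli randomization, at most $1$ for complete randomization, and $0$ for randomization within the strata.

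Let $\mathcal Y_N(M)$ be the set of populations in which at most $M$ units are affected by others, each by exactly one other unit. Define the minimax excess risk
\[
\mathcal R_N(\lambda)=\inf\ \sup_{\mathcal Y_N(M)}\big\{R(T)-\sigma^2(H\bar y)\big\},
\]
where the infimum is over all strategies with imbalance at most $\lambda$.

\begin{theorem}
\label{thm:minimax}
Suppose that $k\to\infty$ and $M=o(N)$.

(i) If $M/(kN^{1/2})\to0$, then $\limsup\mathcal R_N(1)\le0$.

(ii) If $M/(kN^{1/2})\to\infty$, then $\liminf\mathcal R_N(\lambda)\ge4/\lambda$ for every fixed $\lambda>0$.

(iii) Let $1\le\lambda=o(k)$ and $K=(\lambda-1)H$. The design in Algorithm~\ref{alg} has imbalance at most $\lambda$, and $\sup_{\mathcal Y_N(M)}\{R(\tcp)-\sigma^2(H\bar y)\}\le4/\lambda+o(1)$.

In particular, in the regime of (ii), $\mathcal R_N(\lambda)\to4/\lambda$ for every fixed $\lambda\ge1$.
\end{theorem}

The regime of part (ii) is nonempty exactly when $p/N^{1/2}\to\infty$. At $\lambda=1$, the minimax strategy in part (iii) is the unadjusted Horvitz--Thompson estimator in a Bernoulli experiment. Spillovers on a vanishing fraction of the units therefore eliminate the entire worst-case benefit of adjustment under that design. Under randomization within the strata, the worst-case excess risk of every estimator diverges. Letting $\lambda\to\infty$ slowly restores the oracle risk for all $p=o(N)$. The populations used to prove part (ii) have constant $\delta_i$, so the lower bound does not depend on how the direct effect is averaged over assignments.

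\section{Conclusion}
\label{sec:conclusion}

Exactly unbiased and oracle-efficient covariate adjustment does not require knowledge of the interference network, and it does not require sample splitting. It can be based on randomness in the design that the learner never sees. The price is additional covariate imbalance, and our lower bounds show that every method must pay it.

We have treated direct effects with marginal treatment probability $1/2$. Since $\E(\xi\mid Z)=0$, the same control variate preserves the mean of any other estimator. Its efficiency for indirect and global effects remains to be studied. Efficient inference for the Bernoulli value of $\bar\tau$ with many covariates also remains open in the case of Remark~\ref{rem:target}, where others' treatments modify a unit's own effect.

\newpage
\appendix
\centerline{\Large\bf SUPPLEMENTARY MATERIAL}
\renewcommand{\thelemma}{S\arabic{lemma}}

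\section{Proofs}

\subsection{Useful identities and lemmas}

The letter $C$ denotes a constant that depends only on $C_0$ and may change from line to line. Since $Z_i^2=1$,
\begin{equation}
h_i=\frac{Z_i-m_i}{1-m_i^2},\qquad h_iZ_i=1-m_ih_i .\label{eq:h}
\end{equation}
Given $\eta$, the $h_i$ are independent, with $\E(h_i\mid\eta)=0$, $\E\{h_i(Z_i-m_i)\mid\eta\}=1$ and $\E(h_i^2\mid\eta)=\cosh^2\eta_i$. Because $\kappa\le1/2$,
\begin{equation}
\E(h_i^2)-1=\E(m_i^2h_i^2)=\E(\sinh^2\eta_i)=(e^{2K_{ii}}-1)/2\le2\kappa .\label{eq:moments}
\end{equation}
By \eqref{eq:h},
\begin{equation}
\tor(f)-\tau(Z)=\frac2N\sumi h_i\{\mu_i(Z)-f_i-m_i\delta_i(Z)\}.\label{eq:error}
\end{equation}
The $i$th summand has mean zero given $(\eta,Z_{-i})$.

To verify \eqref{eq:sigma}, take $K=0$ in \eqref{eq:error} and put $r_i=\mu_i-f_i$. For $i\ne j$, write $r_i=u+z_j\partial_j\mu_i$ and $r_j=v+z_i\partial_i\mu_j$. None of $u$, $v$, $\partial_j\mu_i$, $\partial_i\mu_j$ depends on $(z_i,z_j)$. Hence $\E(\Zo_ir_i\Zo_jr_j)=\E(\partial_j\mu_i\,\partial_i\mu_j)$, which gives the first line. The second follows from $\E\,\mu_i(\Zo)=\bar y_i$.

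\begin{lemma}
\label{lem:hoeffding}
Let $U_1,\ldots,U_N$ be independent. Let $D_1,\ldots,D_N$ be square-integrable functions of $U$ with $\E(D_i\mid U_{-i})=0$. Then
\[
\E\Big(\sum_iD_i\Big)^2\le\sum_{i,j}\E\Var(D_i\mid U_{-j}).
\]
If each $D_i$ is a sum of functions of at most $q$ coordinates, the right side is at most $q\sum_i\E(D_i^2)$.
\end{lemma}

\begin{proof}
Let $D_i=\sum_AD_{i,A}$ be the orthogonal decomposition of \citet{efron1981}, indexed by subsets $A$ of the units. By assumption, $D_{i,A}=0$ unless $i\in A$. Therefore
\[
\E\Big(\sum_iD_i\Big)^2=\sum_A\E\Big(\sum_{i\in A}D_{i,A}\Big)^2\le\sum_i\sum_A|A|\,\E(D_{i,A}^2)=\sum_{i,j}\E\Var(D_i\mid U_{-j}).
\]
Under the last condition, $D_{i,A}=0$ for $|A|>q$.
\end{proof}

We also use the Efron--Stein inequality, $\Var F(\Zo)\le\sum_j\E\{\partial_jF(\Zo)\}^2$, and the following two published results.

\begin{lemma}[{\citealp[Section 3.2]{ross2011}}]
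\label{lem:ross}
Let $X_1,\ldots,X_N$ have mean zero and finite fourth moments. Suppose that they have a dependency graph whose closed neighborhoods have size at most $\Delta$, and let $s^2=\Var(\sum_iX_i)>0$. The Wasserstein distance between $\sum_iX_i/s$ and $\mathcal N(0,1)$ is at most a universal constant times
\[
\Delta^2s^{-3}\sum_i\E|X_i|^3+\Delta^{3/2}s^{-2}\Big(\sum_i\E X_i^4\Big)^{1/2}.
\]
\end{lemma}

\begin{lemma}[van Trees inequality; \citealp{gill1995}]
\label{lem:vantrees}
Let $\{p_t:|t|\le t_0\}$ be positive densities that are continuously differentiable in $t$, with bounded score and Fisher information at most $\mathcal I$. Let $t$ have the prior density $t_0^{-1}\cos^2\{\pi t/(2t_0)\}$. Then every statistic $T$ and every constant $\psi$ satisfy
\[
\E(T-\psi t)^2\ge\psi^2/(\mathcal I+\pi^2/t_0^2).
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
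Write $\eta=K^{1/2}\theta$ with $\theta\sim\mathcal N(0,I)$. Since $\pr(Z_i=z_i\mid\eta)=e^{z_i\eta_i}/(2\cosh\eta_i)$, the density of $\theta$ given $Z$ is proportional to $e^{\ell(\theta)}$, where
\[
\ell(\theta)=Z^\top\eta-\sumi\log\cosh\eta_i-\|\theta\|^2/2 .
\]
We have
\[
\nabla\ell=K^{1/2}(Z-m)-\theta,\qquad-\nabla^2\ell=I+K^{1/2}\diag(1-m_i^2)K^{1/2}\preceq I+K .
\]
The function $e^\ell$ and its first two derivatives have Gaussian decay. Hence $\int\nabla e^\ell\,d\theta=0$ and $\int\nabla^2e^\ell\,d\theta=0$, that is,
\[
\E(\nabla\ell\mid Z)=0,\qquad\E(\nabla\ell\,\nabla\ell^\top\mid Z)=\E(-\nabla^2\ell\mid Z)\preceq I+K .
\]
Now $\xi=(I+K)^{-1}K^{1/2}\nabla\ell$. With $A=K(I+K)^{-1}$, this gives $\E(\xi\mid Z)=0$ and $\E(\xi\xi^\top\mid Z)\preceq A\preceq I$.

Conditioning on $\eta$ gives $\E(\eta h^\top)=0$ and $\E\{(Z-m)h^\top\}=I$, so $\E(\xi h^\top)=A$. The matrix $\E(hh^\top)$ is diagonal, and $\E(hh^\top)\preceq(1+2\kappa)I$ by \eqref{eq:moments}. Therefore
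\[
\E\{(h-\xi)(h-\xi)^\top\}\preceq(1+2\kappa)I-2A+A=(I+K)^{-1}+2\kappa I .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:unbiased}--\ref{thm:rb}}

Let $\mathcal G$ be the $\sigma$-field generated by $Z$ and the seed. In every population, $Y$ is a function of $Z$, so $\hat f$ is $\mathcal G$-measurable. The law of $\eta$ given $\mathcal G$ is its law given $Z$. By Proposition~\ref{prop:key}, for any fixed $f$,
\begin{equation}
\E(\xi^\top\hat f\mid\mathcal G)=0,\qquad\E[\{\xi^\top(\hat f-f)\}^2\mid\mathcal G]\le\|\hat f-f\|^2 .\label{eq:conditional}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unbiased}]
We have $\trp=\tor(0)-(2/N)\xi^\top\hat f$. The first term has mean $\bar\tau$ by \eqref{eq:error}, and the second has mean zero by \eqref{eq:conditional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
We have
\begin{equation}
\trp-\tor(f)=\frac2N(h-\xi)^\top f-\frac2N\xi^\top(\hat f-f).\label{eq:decomposition}
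\end{equation}
Apply Minkowski's inequality. Bound the first term by Proposition~\ref{prop:key} and the second by \eqref{eq:conditional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rb}]
(i) By Bayes' formula and conditional independence given $\eta$,
\[
\E(2h_i\mid Z=z)=\frac{z_i}{\pr(Z=z)}\E\Big\{\frac{\pr(Z=z\mid\eta)}{\pr(Z_i=z_i\mid\eta)}\Big\}=\frac{z_i\,\pr(Z_{-i}=z_{-i})}{\pr(Z=z)} .
\]
Together with \eqref{eq:conditional}, this gives $\E(\trp\mid Z)=\tcp$. Since $\tau(Z)$ is a function of $Z$, Jensen's inequality gives the comparison of risks.

(ii) Apply (i) with the fixed vector $\hat f=\mu$. By \eqref{eq:error} and \eqref{eq:decomposition},
\[
\trp-\tau(Z)=\frac2N(h-\xi)^\top\mu-\frac2N\sumi m_ih_i\delta_i .
\]
The law of $(\eta,Z)$ is invariant under $(\eta,Z)\mapsto(-\eta,-Z)$. The first term is odd under this map and the second is even, so they are orthogonal. The summands of the second term are also orthogonal. Proposition~\ref{prop:key} and \eqref{eq:moments} now give the bound.
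\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

We couple the design with a Bernoulli experiment. Let $U_1,\ldots,U_N$ be independent and uniform on $(-1,1)$, independent of $\eta$. Put $Z_i=\sign(m_i-U_i)$ and $\Zo_i=\sign(-U_i)$. Then $\pr(Z_i\ne\Zo_i)=\E|m_i|/2\le\kappa^{1/2}/2$.

\begin{lemma}
\label{lem:coupling}
We have $\E(h_i-\Zo_i)^2\le8\kappa^{1/2}$. For any function $F$ on $\{-1,1\}^N$ with $\sum_l\max_z|\partial_lF|\le\Lambda$,
\[
\E|F(Z)-F(\Zo)|\le\Lambda\kappa^{1/2},\qquad\E\{F(Z)-F(\Zo)\}^2\le2\Lambda\kappa^{1/2}\max_z|F(z)| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:h}, $|h_i-Z_i|=|m_ih_i|$. Hence $\E(h_i-\Zo_i)^2\le4\kappa+4\kappa^{1/2}\le8\kappa^{1/2}$. Changing one coordinate at a time gives $|F(Z)-F(\Zo)|\le2\sum_l\max_z|\partial_lF|\,1(Z_l\ne\Zo_l)$, which implies the other two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $Q(f)=2N^{-1/2}\sum_i\Zo_i\{\mu_i(\Zo)-f_i\}$. It has mean zero and variance $\sigma^2(f)$.

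\textbf{Step I:} We show that, for every $f$,
\begin{equation}
\E\big[N^{1/2}\{\tor(f)-\tau(Z)\}-Q(f)\big]^2\le C\kappa^{1/2}(1+\|f\|_N^2).\label{eq:coupled}
\end{equation}
By \eqref{eq:error}, the difference equals $2N^{-1/2}\sum_iD_i$, where
\[
D_i=(h_i-\Zo_i)\{\mu_i(Z)-f_i\}-m_ih_i\delta_i(Z)+\Zo_i\{\mu_i(Z)-\mu_i(\Zo)\}.
\]
We have $\E(D_i\mid\eta,U_{-i})=0$. Lemma~\ref{lem:coupling} and \eqref{eq:moments} give $\E(D_i^2)\le C\kappa^{1/2}(1+f_i^2)$.

For $j\ne i$, let $F_{ij}(z)=z_j\partial_j\mu_i(z)$. Then $D_i$ is the sum of a term that does not involve $U_j$ and
\[
D_{ij}=(h_i-\Zo_i)F_{ij}(Z)-m_ih_iZ_j\partial_j\delta_i(Z)+\Zo_i\{F_{ij}(Z)-F_{ij}(\Zo)\}.
\]
Averages and half-differences do not increase the maximum norm. Hence $|F_{ij}|\le B_{ij}$, $|\partial_j\delta_i|\le B_{ij}$, and $|\partial_lF_{ij}|\le B_{il}$ for all $l$. By Lemma~\ref{lem:coupling},
\[
\E\Var(D_i\mid\eta,U_{-j})\le\E(D_{ij}^2)\le C\kappa^{1/2}(B_{ij}^2+B_{ij})\le C\kappa^{1/2}B_{ij}.
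\]
Applying Lemma~\ref{lem:hoeffding} conditionally on $\eta$ and using $\sum_jB_{ij}\le C_0$ proves \eqref{eq:coupled}.

\textbf{Step II:} We show that $Q(f^\ast)/\sigma(f^\ast)\rightsquigarrow\mathcal N(0,1)$. In this step, all functions are evaluated at $\Zo$. Let $\epsilon=N^{-1/10}$ and $\mathcal A_i=\{j:B_{ij}>\epsilon\}$. Put $\tilde\mu_i=\E(\mu_i\mid\Zo_j,\,j\in\mathcal A_i)$ and $\nu_i=\mu_i-\tilde\mu_i$. The Efron--Stein inequality, applied conditionally on the coordinates in $\mathcal A_i$, gives
\[
\E(\nu_i^2)\le\sum_{j\notin\mathcal A_i}B_{ij}^2\le C_0\epsilon .
\]
Also $|\partial_j\nu_i|\le2B_{ij}$ and $\E|\partial_j\nu_i|\le\E|\nu_i|$. Thus $\sum_j\E(\partial_j\nu_i)^2\le C\epsilon^{1/2}$. By Lemma~\ref{lem:hoeffding},
\[
\frac1N\E\Big(\sum_i\Zo_i\nu_i\Big)^2\le\frac1N\sum_i\Big\{\E(\nu_i^2)+\sum_{j\ne i}\E(\partial_j\nu_i)^2\Big\}\le C\epsilon^{1/2}\to0 .
\]
It therefore suffices to treat the sum of $X_i=\Zo_i(\tilde\mu_i-f_i^\ast)$, whose variance is $N\{\sigma^2(f^\ast)+o(1)\}/4$. Each $X_i$ depends on at most $1+C_0/\epsilon$ coordinates, and each coordinate enters at most $1+C_0/\epsilon$ of the $X_i$. Hence Lemma~\ref{lem:ross} applies with $\Delta\le(1+C_0/\epsilon)^2$. Since $\sum_i\E X_i^4=O(N)$, its bound is $O(\epsilon^{-4}N^{-1/2})=o(1)$.

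\textbf{Step III:} Take $f=f^\ast$ in \eqref{eq:decomposition}. The first term is $\op(N^{-1/2})$ by Proposition~\ref{prop:key} and Assumption~\ref{a:design}. For the second term and any $u>0$, \eqref{eq:conditional} gives
\[
\pr\{|\xi^\top(\hat f-f^\ast)|>uN^{1/2}\}\le\E\min\{1,\|\hat f-f^\ast\|_N^2/u^2\}\to0 .
\]
With Steps I and II, this proves part (i). For part (ii), apply Theorems~\ref{thm:oracle} and~\ref{thm:rb}(i) with the fixed vector $\hat f=f$, and then use \eqref{eq:coupled}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:choice}}

\begin{proof}
The map $f\mapsto L_K(f)^{1/2}$ is a norm, and it is at most $\|f\|_N$. If $K=\Phi\Phi^\top$, then $L_K(\Phi b)\le\|b\|^2/N$.

(i) We have $K_{ii}=\gamma^{-1/4}D_{ii}H_{ii}\le\gamma^{1/4}$. Write $f=DHf+D(I-H)f+(I-D)f$. Taking $\Phi=\gamma^{-1/8}DH$ and $b=\gamma^{1/8}f$ gives $L_K(DHf)^{1/2}\le\gamma^{1/8}\|f\|_N$. Next, $\|D(I-H)f\|_N\le\|(I-H)f\|_N$. Since $\tr H=\gamma N$, at most $\gamma^{1/2}N$ diagonal entries of $D$ vanish. The Cauchy--Schwarz inequality then gives $\|(I-D)f\|_N\le\gamma^{1/8}(N^{-1}\sum_if_i^4)^{1/4}$. Adding the three bounds proves the claim.

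(ii) The reproducing kernel Hilbert space $\mathcal H$ of the Gaussian kernel is uniformly dense in the continuous functions on a compact set \citep{steinwart2001}. Given $\epsilon>0$, choose $\psi\in\mathcal H$ with $\sup|\varphi-\psi|\le\epsilon$. Project $\psi$ on the span of the kernel sections at $x_1,\ldots,x_N$. This shows that $(\psi(x_i))_i=Kc$ for a vector $c$ with $c^\top Kc\le\|\psi\|_{\mathcal H}^2/\kappa$. Hence $L_K(f^\ast)^{1/2}\le\epsilon+\|\psi\|_{\mathcal H}/(N\kappa)^{1/2}$. Let $N\to\infty$ and then $\epsilon\to0$.

(iii) By Lemma~\ref{lem:coupling}, $\E\|Y(Z)-Y(\Zo)\|_N^2\le C\kappa^{1/2}$. The row and column sums of $B$ are at most $C_0$, so $\|B\|_{\mathrm{op}}\le C_0$. For any vector $a$, the Efron--Stein inequality gives
\[
\Var\{a^\top Y(\Zo)\}\le\sum_j\Big(C_0|a_j|+\sum_i|a_i|B_{ij}\Big)^2\le C\|a\|^2 .
\]
Therefore $\E\|S\{Y(Z)-\bar y\}\|_N^2\le C\|S\|_{\mathrm{op}}^2\kappa^{1/2}+C\tr(S^\top S)/N\to0$.
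\end{proof}

\subsection{Proof of Theorem~\ref{thm:ci}}

\begin{proof}
Let $F(z)=\|Y(z)-f^\ast-z\circ g^\ast\|^2$. Under the coupling, $\E\|Y(Z)-Y(\Zo)\|_N^2\le C\kappa^{1/2}$ and $\E\|(Z-\Zo)\circ g^\ast\|_N^2\le2\kappa^{1/2}\|g^\ast\|_N^2$. By stability and the triangle inequality, $\hat V^{1/2}=2\{F(\Zo)/N\}^{1/2}+\op(1)$. Since $\max_zF(z)=O(N)$, we get $\hat V=4F(\Zo)/N+\op(1)$.

Put $a_i=1+|f_i^\ast|+|g_i^\ast|$. Then $|\partial_jF|\le Ca_j^2+C\sum_iB_{ij}a_i$. By the Efron--Stein inequality and $\|B\|_{\mathrm{op}}\le C_0$, we have $\Var F(\Zo)=O(N)$. Thus $\hat V=4\,\E F(\Zo)/N+\op(1)$. This is the stated expansion, because $\Zo_i$ is independent of $(\mu_i(\Zo),\delta_i(\Zo))$.

By \eqref{eq:sigma} and $|\partial_j\mu_i|\le B_{ij}$, it follows that $\hat V+4\Gamma\ge\sigma^2(f^\ast)-\op(1)$. The coverage statement now follows from Theorem~\ref{thm:clt}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

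\begin{proof}
We show that robust unbiasedness determines the covariance between $T$ and $Z$. Consider two populations without interference that differ only at unit $i$. Let $a_+$ and $a_-$ be the changes in its treated and control outcomes from the first population to the second. Let $\Delta=\Delta(Z,W)$ be the resulting change in $T$. By unbiasedness, $\E(\Delta)=(a_+-a_-)/N$.

Fix $j\ne i$. Form a hybrid population in which unit $i$ has its outcomes from the second population when $z_j=1$, and from the first when $z_j=-1$. The hybrid has at most one interfering pair. Relative to the first population, it changes $T$ by $\Delta\,1(Z_j=1)$ and $\tau(Z)$ by $(a_+-a_-)1(Z_j=1)/N$. Hence
\[
\E\{\Delta\,1(Z_j=1)\}=\E(\Delta)\,\pr(Z_j=1),
\]
that is, $\Cov(\Delta,Z_j)=0$.

Next, change only the treated outcome of unit $i$. This changes $T$ by $\Delta\,1(Z_i=1)$, so $\E\{\Delta\,1(Z_i=1)\}=a_+/N$. Likewise, $\E\{\Delta\,1(Z_i=-1)\}=-a_-/N$. Therefore
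\[
\Cov(\Delta,Z_i)=\frac2N\Big\{\frac{a_++a_-}2-\E(Z_i)\frac{a_+-a_-}2\Big\}.
\]

Define $f^0$ by $\Cov(T,Z)=-(2/N)f^0$ at the population whose outcomes are all zero. Any population without interference can be reached from this one by changing one unit at a time. Summing the changes gives
\[
\Cov(T,Z)=(2/N)\,b .
\]
If $\Sigma u=0$, then $u^\top Z$ is constant, and so $u^\top b=0$ for all populations without interference. Taking $\delta=0$ and letting $\mu$ range over $[-1,1]^N$ forces $u=0$. Thus $\Sigma$ is invertible. Finally, $\Var(T)$ is at least the variance of the linear projection of $T$ on $Z$, which is $(4/N^2)b^\top\Sigma^{-1}b$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:complete} and~\ref{cor:width}}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Combine the hypothesis with Theorem~\ref{thm:lower}. Taking $\mu=0$ gives $f^0=0$. Letting $\mu$ range over $[-1,1]^N$ then gives $\Sigma^{-1}\preceq(1+\epsilon)I$, so $K\succeq0$. Since $\Sigma_{ii}=1$, we have $K_{ii}=\epsilon$. For every population without interference,
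\[
4L_K(\mu)=\frac{4\,\mu^\top\Sigma^{-1}\mu}{N(1+\epsilon)}\le R(T).
\]
The conclusion follows from Theorem~\ref{thm:rb}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Suppose that (a) holds. Apply Theorem~\ref{thm:lower} to the populations $Y(z)\equiv f$ with $f\in\mathcal F_N$. There are positive numbers $\epsilon_N\to0$ such that $(f-f^0)^\top\Sigma^{-1}(f-f^0)\le N\epsilon_N$ for all $f\in\mathcal F_N$. Let $H$ project on the span of $f^0$ and the eigenvectors of $\Sigma$ with eigenvalues above $\epsilon_N^{-1/2}$. Since $\tr\Sigma\le N$, the rank of $H$ is at most $1+N\epsilon_N^{1/2}$. Moreover,
\[
\|(I-H)f\|_N^2=\|(I-H)(f-f^0)\|_N^2\le\epsilon_N^{-1/2}\epsilon_N .
\]
This proves (b).

Suppose that (b) holds. We may assume that $H\ne0$. The matrices $K$ of Proposition~\ref{prop:choice}(i) satisfy $\kappa\to0$ and $\sup_{f\in\mathcal F_N}L_K(f)\to0$. Under Assumption~\ref{a:influence}, \eqref{eq:sigma} gives $\sigma(f)\le C$ on $\mathcal F_N$. Hence Theorem~\ref{thm:clt}(ii) gives (c). Finally, (c) implies (a) by Theorem~\ref{thm:rb}(i).
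\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}

In $\mathcal Y_N(M)$, we have $\mu_i\equiv\bar y_i$ for the unaffected units, and $|\mu_i-\bar y_i|\le1$ for the others. Lemma~\ref{lem:hoeffding} with $q=2$ gives $0\le\sigma^2(\bar y)\le8M/N$. By \eqref{eq:sigma}, we may therefore replace the benchmark $\sigma^2(H\bar y)$ by $4\|(I-H)\bar y\|_N^2$ in all three parts.

\begin{proof}[Proof of part (i)]
Use Bernoulli randomization and $T=(2/N)Z^\top(I-H_0)Y$, where $H_0=H-I/k$. The matrix $H_0$ has zero diagonal, entries at most $1/k$, $\|H_0\|_{\mathrm{op}}\le1$, and $\tr(H_0^2)\le p$. Let $G=\mu(Z)-H_0Y(Z)$ and $\tilde G_j=\E(G_j\mid Z_{-j})-\E G_j$. Since $\E G=(I-H_0)\bar y$,
\[
\frac N2\{T-\tau(Z)\}=\sum_jZ_jG_j=Z^\top(I-H_0)\bar y+\sum_j\partial_jG_j+\sum_jZ_j\tilde G_j .
\]
The first term has second moment at most $N\{\|(I-H)\bar y\|_N+1/k\}^2$. The second equals $-\sum_i\sum_{j\ne i}(H_0)_{ji}\partial_jY_i$, so its absolute value is at most $M/k=o(N^{1/2})$. By Lemma~\ref{lem:hoeffding} with $q=3$, the third has second moment at most $3\E\|G-\E G\|^2$.

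Write $Y-\bar y=d\circ Z+e$, where $d\in[-1,1]^N$ is a fixed vector supported on the unaffected units and $e$ is supported on the affected ones. Then $\E\|e\|^2\le M$, and
\[
\E\|G-\E G\|^2\le3\big\{\E\|\mu-\bar y\|^2+\E\|H_0(d\circ Z)\|^2+\E\|e\|^2\big\}\le3(2M+p)=o(N).
\]
Hence $R(T)\le4\|(I-H)\bar y\|_N^2+o(1)$, uniformly over $\mathcal Y_N(M)$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Here $k=o(N^{1/2})$, so $p\to\infty$. Fix any strategy with imbalance at most $\lambda$. Clipping $T$ to $[-2,2]$ does not increase its risk, so we assume $|T|\le2$. Fix $a>0$ and $\beta>0$, and put
\[
\rho=\frac1{2\beta+1},\quad c=\frac1{2\beta\lambda},\quad v=1-\rho+\frac\rho\lambda,\quad t_0=\frac a{N^{1/2}},\quad b_N=t_0(1+ck).
\]
Then $(1+c)(1-\rho)=v$ and $b_N\to0$. We take $N$ large enough that $b_N\le1/4$. All remainder terms below are uniform over strategies.

\textbf{Step I: A prior on populations.} Draw $t$ from the prior of Lemma~\ref{lem:vantrees}. Independently, draw $g_1,\ldots,g_p$ from the density proportional to $(1-g^2)^{\beta-1}$ on $(-1,1)$, for which $\E(g^2)=\rho$. For each unit $i$ in stratum $s$, independently draw $U_i$ uniformly from $(-1,1)$, and draw a unit $J_i$ of the same stratum with
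\[
\pr(J_i=j)=\{1(j=i)+c\}/(1+ck).
\]
Define
\[
Y_i(z)=\sign\{g_s+t(1+ck)(1-g_s^2)z_{J_i}-U_i\}.
\]
Call unit $i$ responsive if $|g_s-U_i|<|t|(1+ck)(1-g_s^2)$. The interval of such $U_i$ lies in $(-1,1)$, so this event has conditional probability $|t|(1+ck)(1-g_s^2)\le b_N$. A responsive unit has $Y_i(z)=\sign(t)z_{J_i}$. Almost surely, every other unit has the constant outcome $\sign(g_s-U_i)$.

We record three properties of this prior. First, $Nb_N=O(kN^{1/2})=o(M)$ and $M\ge N^{1/2}$ for large $N$. The population thus lies outside $\mathcal Y_N(M)$ with probability at most
\begin{equation}
\binom NMb_N^M\le(eNb_N/M)^M=o(1/N).\label{eq:outside}
\end{equation}
Second, $\bar y_i=\sign(g_s-U_i)$ for nonresponsive units and $\bar y_i=0$ for responsive ones. Comparing $H\bar y$ with the vector that equals $g_s$ on stratum $s$ gives
\begin{equation}
\E\|(I-H)\bar y\|_N^2\le1-\rho+b_N .\label{eq:prior-oracle}
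\end{equation}
Third, $\tau=\tau(z)$ does not depend on $z$. It is $2\sign(t)/N$ times the number of responsive units with $J_i=i$. Given $(t,g)$, these events are independent, with probabilities $|t|(1+c)(1-g_s^2)$. Hence $\E(\tau\mid t)=2vt$ and
\begin{equation}
\E(\tau-2vt)^2\le\frac{4(1+c)t_0}N+\frac{4(1+c)^2t_0^2}p=o(1/N).\label{eq:target}
\end{equation}

\textbf{Step II: The Fisher information about $t$.} Let $\epsilon_s=tcS_s$ and $\tilde g_s=g_s+\epsilon_s(1-g_s^2)$. Note that $|\epsilon_s|+|t|\le b_N$. Given $(t,g,Z,W)$, the outcomes are independent signs, and the outcome of unit $i$ in stratum $s$ has mean
\[
\zeta_i=g_s+t(1-g_s^2)(Z_i+cS_s)=\tilde g_s+t(1-g_s^2)Z_i .
\]
Consider the enlarged data $(Z,W,\tilde g,Y)$, of which $T$ is a function. The law of $(Z,W)$ does not depend on $t$.

The map $g\mapsto\tilde g=g+\epsilon(1-g^2)$ is a bijection of $(-1,1)$ with derivative $1-2\epsilon g\ge1/2$. Up to a constant, the log density of $\tilde g$ is $(\beta-1)\log(1-g^2)-\log(1-2\epsilon g)$. At fixed $\tilde g$, we have $\partial g/\partial\epsilon=-(1-g^2)/(1-2\epsilon g)$. The score with respect to $\epsilon$ is therefore
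\[
\frac{2\beta g}{1-2\epsilon g}-\frac{2\epsilon(1-g^2)}{(1-2\epsilon g)^2}=2\beta g+O(b_N),
\]
uniformly in $g$. The $\tilde g_s$ are independent given $(Z,W)$. Their contribution to the information about $t$ is
\[
c^2\sum_{s=1}^p\E(S_s^2)\,\{4\beta^2\rho+O(b_N)\}\le N\{\rho/\lambda+o(1)\}.
\]

At fixed $(Z,\tilde g)$, the same formula for $\partial g/\partial\epsilon$ gives
\[
\frac{\partial\zeta_i}{\partial t}=Z_i(1-g_s^2)\Big(1+\frac{2\epsilon_sg_s}{1-2\epsilon_sg_s}\Big)=\frac{Z_i(1-g_s^2)}{1-2\epsilon_sg_s}.
\]
Also,
\[
1\pm\zeta_i=(1\pm g_s)\{1\pm(1\mp g_s)(\epsilon_s+tZ_i)\}\ge(1\pm g_s)(1-2b_N).
\]
The contribution of $Y$ given $(Z,W,\tilde g)$ is thus
\[
\sumi\E\frac{(\partial\zeta_i/\partial t)^2}{1-\zeta_i^2}\le\frac{N(1-\rho)}{(1-2b_N)^4}.
\]
These formulas also show that the score is bounded for each $N$. The total information is at most $N\{v+o(1)\}$, uniformly over $|t|\le t_0$.

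\textbf{Step III: The Bayes risk.} By Lemma~\ref{lem:vantrees} with $\psi=2v$, by \eqref{eq:target}, and by Minkowski's inequality, the prior mean of $R(T)$ is at least
\[
\frac{4v^2}{v+\pi^2/a^2}-o(1).
\]
We have $R(T)\le16N$ at every population, so by \eqref{eq:outside} the populations outside $\mathcal Y_N(M)$ contribute $o(1)$ to this mean. Using \eqref{eq:prior-oracle}, we conclude that
\[
\liminf_{N\to\infty}\mathcal R_N(\lambda)\ge\frac{4v^2}{v+\pi^2/a^2}-4(1-\rho).
\]
As $a\to\infty$, the right side tends to $4\rho/\lambda$. Letting $\beta\to0$, so that $\rho\to1$, completes the proof.
\end{proof}

\begin{proof}[Proof of part (iii)]
Here $\eta$ is constant on each stratum, with variance $\kappa=(\lambda-1)/k\to0$. Thus, for a unit $i$ in stratum $s$,
\[
\E(S_s^2)=k+k(k-1)\E(m_i^2)\le k+k^2\kappa=k\lambda ,
\]
so the imbalance is at most $\lambda$. Apply Theorem~\ref{thm:rb}(i) with the fixed vector $\hat f=\bar y$. By \eqref{eq:error} and \eqref{eq:decomposition},
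\[
\frac N2\{\trp-\tau(Z)\}=(h-\xi)^\top\bar y+\sumi h_i\{\mu_i(Z)-\bar y_i-m_i\delta_i(Z)\}.
\]
By Proposition~\ref{prop:key}, the first term has second moment at most $N\{L_K(\bar y)+2\kappa\}$, where
\[
L_K(\bar y)=\|(I-H)\bar y\|_N^2+\|H\bar y\|_N^2/\lambda\le\|(I-H)\bar y\|_N^2+1/\lambda .
\]
For the second term, apply Lemma~\ref{lem:hoeffding} with $q=2$ conditionally on $\eta$, and use \eqref{eq:moments}. Its second moment is at most $8M+8\kappa N=o(N)$. Hence $R(\tcp)\le4\|(I-H)\bar y\|_N^2+4/\lambda+o(1)$, uniformly over $\mathcal Y_N(M)$.
\end{proof}

\end{document}
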